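\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Scaling limits of weighted Chebyshev polynomials]{Scaling limits of weighted Chebyshev polynomials at a soft edge and at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local scaling limits of Chebyshev polynomials with varying weights $w^n$ on the real line. At a soft edge near which the weight is analytic, the limits belong to a universal one-parameter family of entire functions of order $3/2$, given by conformal maps onto combs. At the extreme edge there is a single limit, a sup-norm counterpart of the Airy function. More generally, under a H\"older bound, the limits at any point where the equilibrium measure obeys a power law solve an extremal problem that depends only on this law. At the extreme edge the power law is also necessary. We obtain the second term in the asymptotics of the largest zeros and of the interval on which the norm of a weighted polynomial lives, and we show that generic weights produce every function of the family.
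\end{abstract}
\maketitle

\section{Introduction}

This paper establishes universality for weighted Chebyshev polynomials at soft edges and at singular points. Let $\Sigma\subset\bbR$ be closed and let $w=e^{-Q}:\Sigma\to[0,\infty)$ be continuous and positive on a set of positive capacity. If $\Sigma$ is unbounded, we assume that $|x|w(x)\to0$ at infinity. The Chebyshev polynomial $T_n$ has the largest coefficient of $z^n$ among all real polynomials $P$ with
\[
\deg P\le n,\qquad \sup_{x\in\Sigma}w(x)^n|P(x)|\le 1 .
\]

The global behavior of $T_n$ is governed by the equilibrium measure $\mu$ in the field $Q$. We write $\sS=\supp\mu$ and
\[
u(z)=\int\log|z-t|\,d\mu(t)+\mathrm{const},
\]
with the constant chosen so that $u\ge Q$ on $\sS$ and $u\le Q$ quasi-everywhere on $\Sigma$. Mhaskar and Saff \cite{MS1,MS2} showed that the norm of a weighted polynomial lives on $\sS$ and that the zeros of $T_n$ are distributed according to $\mu$. Asymptotics of the norms, and of $T_n$ away from $\sS$, are developed in \cite{LL,LS,Tot}. For a fixed smooth positive weight on an interval, asymptotics on the interval itself are due to Kro\'o and Peherstorfer \cite{KP}.

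For orthogonal polynomials, the local behavior is described by three main universality classes: the sine class in the bulk, the Bessel class at a hard edge, and the Airy class at a soft edge, where the density of $\mu$ vanishes like a square root; see \cite{DKMVZ,ELS,ELW}. For Chebyshev polynomials the first two were found only recently, both for $w\equiv1$. Lubinsky \cite{Lub} obtained the cosine as the limit in the bulk. Buchecker and Eichinger \cite{BE} showed that at a hard edge the limits fill a one-parameter family given by elliptic integrals. Soft edges do not occur for $w\equiv1$, but they are the typical edges for varying weights and for exponential weights on $\bbR$. To our knowledge no scaling limit of $T_n$ was known there. The representation $T_n=\cos(\pi n\theta_n)$ used in \cite{BE} is not available for weights, and neither is the Riemann--Hilbert problem used in \cite{DKMVZ}.

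The soft edge limits are given by comb mappings. For $0\le h<\infty$ let
\[
\Omega_h=\bbC\setminus\Big((-\infty,-h]\cup\bigcup_{k\ge1}\big(i\pi k+(-\infty,0]\big)\Big).
\]
We will see in Proposition \ref{prop:comb} that there is exactly one conformal map $\varphi_h:\bbC_+\to\Omega_h$ with
\begin{equation}\label{eq:norm}
\Re\varphi_h(iy)=\tfrac{\sqrt2}{3}\,y^{3/2}+o(\sqrt y),\qquad y\to+\infty,
\end{equation}
and that
\[
\cA_h=\exp\varphi_h
\]
extends to a real entire function. It has only real zeros and satisfies $|\cA_h(z)|\le\exp(-\frac23\Re z^{3/2})$. Read from right to left, its critical values are $e^{-h},-1,1,-1,\dots$. Thus $\cA_h$ decays on the positive axis at the rate of the Airy function, but it oscillates on the negative axis with constant amplitude.

All results are stated for right edges. Left edges are handled by reflection.

\begin{theorem}\label{thm:soft}
Let $b$ be an interior point of $\Sigma$ near which $Q$ is real analytic. Suppose that $\mu$ has no mass immediately to the right of $b$, and that to the left of $b$ it has a density asymptotic to $\frac\kappa\pi\sqrt{b-x}$, with $\kappa>0$. Put $\delta_n=(\kappa n)^{-2/3}$. Then there are $b_n\to b$, $h_n\in[0,\infty)$ and $\sigma_n\in\{\pm1\}$ such that
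\begin{equation}\label{eq:soft}
\lim_{n\to\infty}\Big((w^nT_n)(b_n+\delta_nz)-\sigma_n\cA_{h_n}(z)\Big)=0
\end{equation}
locally uniformly on $\bbC$. If $we^u<1$ on $\Sigma\cap(b,\infty)$, then
\[
\lim_{n\to\infty}(w^nT_n)(b_n+\delta_nz)=\cA_0(z).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item No regularity beyond continuity is required of $w$ away from $b$. If condition (H) below holds with $\gamma=3/2$, one can take $b_n=b$.
\item The same proof gives the bulk and hard edge limits for varying weights; see Theorem \ref{thm:local}. For $w\equiv1$ these are the limits of \cite{Lub} and \cite{BE}.
\item The parameter $h_n$ records a zero of $T_n$ that leaves the band and enters the gap. Like the parameter in \cite{BE}, it is read off from $T_n$. We do not give a formula for it in terms of $w$.
\end{enumerate}
\end{remark}

Our second theorem needs no analyticity and covers all power laws. Fix $b\in\sS$ and $\gamma>0$. We use the following condition.
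\begin{enumerate}
\item[(H)] $\Sigma$ has no nonempty relatively open subset of capacity zero, and there are $C>0$ and $0<\alpha\le\gamma$ such that $\mu(I)\le Cr^\gamma(|I|/r)^\alpha$ for all $r>0$ and all intervals $I\subset[b-r,b+r]$.
\end{enumerate}
The bound holds, for instance, if $\mu$ has a H\"older continuous distribution function and a density $O(|x-b|^{\gamma-1})$ near $b$.

By a \emph{potential} of a measure $\nu$ on $\bbR$ we mean a subharmonic function $U$ on $\bbC$ with Riesz measure $\nu$ and $U(\bar z)=U(z)$. Let $\cB_U$ be the set of real entire functions $g$ with $|g|\le e^U$ on $\bbC$. For $s\in\bbR$ consider the problem
\begin{equation}\label{eq:problem}
\text{maximize }g'(s)\quad\text{subject to}\quad g\in\cB_U,\ g(s)=0 .
\end{equation}
Another choice of $U$ multiplies all elements of $\cB_U$ by one zero-free function. So the problem depends only on $\nu$ and $s$.

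\begin{theorem}\label{thm:general}
Assume \textup{(H)}, and suppose that as $t\downarrow0$
\[
\mu([b-t,b])=(\kappa c_-+o(1))t^\gamma,\qquad \mu([b,b+t])=(\kappa c_++o(1))t^\gamma,
\]
with $\kappa,c_->0$ and $c_+\ge0$. Put $\delta_n=(\kappa n)^{-1/\gamma}$. Let $U$ be a potential of the measure $\nu$ given by $\nu([-t,0])=c_-t^\gamma$ and $\nu([0,t])=c_+t^\gamma$.
\begin{enumerate}[\rm(i)]
\item Problem \eqref{eq:problem} has a unique solution $F_s$, which depends continuously on $s$. It has infinitely many zeros, all real and simple, and $F_t=\pm F_s$ if and only if $F_s(t)=0$.
\item There are real entire functions $p_n$ with $nu(b+\delta_nz)-\Re p_n(z)\to U(z)$ locally uniformly. Let $b+\delta_ns_n$ be a zero of $T_n$ nearest to $b$, and let $\sigma_n$ be the sign of $T_n'$ there. Then $(s_n)$ is bounded and, locally uniformly on $\bbC$,
\[
\lim_{n\to\infty}\Big(T_n(b+\delta_nz)e^{-p_n(z)}-\sigma_nF_{s_n}(z)\Big)=0 .
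\]
\item If $b=\max\sS$, then $T_n(b+\delta_nz)e^{-p_n(z)}$ converges to a single function, namely the member of $\{\pm F_s\}$ that is largest on $[0,\infty)$.
\end{enumerate}
For $\gamma=\frac32$, $c_-=\frac2{3\pi}$, $c_+=0$ and $U=-\frac23\Re z^{3/2}$, the family $\{\pm F_s\}$ is $\{\pm\cA_h\}$ and the limit in \textup{(iii)} is $\cA_0$.
\end{theorem}

If $Q$ is real analytic on $\Sigma=\bbR$, the density of $\mu$ is the square root of the negative part of an analytic function \cite{DKM}. Theorem \ref{thm:general} then applies at \emph{every} point of $\sS$. This includes the edges of higher order and the interior zeros of the density, where orthogonal polynomials lead to the Painlev\'e hierarchies.

Let $x_{n,1}>x_{n,2}>\cdots$ be the zeros of $T_n$. Let $x_{n,0}$ be the largest point at which some weighted polynomial $w^nP$, with $P\not\equiv0$ and $\deg P\le n$, attains its norm. Let $a_1>a_2>\cdots$ be the zeros of $\cA_0$, and let $a_0$ be its largest critical point. We will see that $a_1<a_0<0$.

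\begin{corollary}\label{cor:zeros}
Let $b=\max\sS$. Assume \textup{(H)} with $\gamma=3/2$, and $\mu([b-t,b])\sim\frac{2\kappa}{3\pi}t^{3/2}$. Then for every $k\ge0$
\[
x_{n,k}=b+\frac{a_k+o(1)}{(\kappa n)^{2/3}} .
\]
In particular, for the fixed Freud weight $\exp(-|x|^\ell)$ on $\bbR$, with any $\ell>0$, the corresponding points are
\[
A_n\Big(1+\frac{a_k+o(1)}{(\sqrt2\,\ell n)^{2/3}}\Big),\qquad\text{where}\quad A_n^\ell=n\int_0^1\frac{t^{\ell-1}}{\sqrt{1-t^2}}\,dt .
\]
\end{corollary}

Here $A_n$ is the Mhaskar--Rakhmanov--Saff number. The case $k=0$ answers the question in the title of \cite{MS2} to second order, with a universal constant.

The power law cannot be dispensed with. The next result is in the spirit of the characterizations of universality for orthogonal polynomials in \cite{ELW}.

\begin{theorem}\label{thm:converse}
Assume \textup{(H)} at $b=\max\sS$. The following are equivalent:
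\begin{enumerate}[\rm(i)]
\item $t^{-\gamma}\mu([b-t,b])$ has a positive limit as $t\downarrow0$;
\item $n^{1/\gamma}(b-x_{n,k})$ has a finite limit for every $k\ge1$.
\end{enumerate}
\end{theorem}

So whenever the extreme zeros have a scaling limit, it is the universal one. Away from the extreme edges, the whole family is needed.

\begin{theorem}\label{thm:generic}
Let $w_\theta$, $0<\theta<1$, be weights such that the sets $\sS_\theta$ lie in a fixed compact interval and $u_\theta(z)$ is jointly continuous. Suppose that each $w_\theta$ satisfies the hypotheses of Theorem \ref{thm:general}, with a common $\gamma$, at a point $b(\theta)$ depending continuously on $\theta$. Suppose also that $\theta\mapsto\mu_\theta((-\infty,b(\theta)])$ is constant on no interval. Then for all $\theta$ in a dense $G_\delta$ set, every function $\pm F_s$ is a subsequential limit in Theorem \ref{thm:general}\textup{(ii)}.
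\end{theorem}

For example, let $\mu_\theta=\theta\mu_1+(1-\theta)\mu_2$, where $\mu_1,\mu_2$ are semicircle laws on disjoint intervals, and let $w_\theta=e^{-u_\theta}$. For generic $\theta$, all functions $\pm\cA_h$ occur at the right edge of the left interval.

The proofs start from the observation that $T_n$, divided by the polynomial vanishing at its alternation points, is a Herglotz function. Herglotz functions are also the main tool in \cite{BE,ELS}. We test this one against polynomials obtained by splitting $\mu$ into pieces of equal mass, a standard device in weighted approximation \cite{LS,Tot}. The resulting lower bound shows that every limit satisfies an interpolation formula, of the kind used by M.~Riesz and Boas to prove Bernstein's inequality. The formula identifies the limit as the solution of \eqref{eq:problem}. Combs enter only afterwards, through the theorem of MacLane and Vinberg. They were applied to Chebyshev polynomials with Jacobi weights in \cite{MY}.

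Section \ref{sec:prelim} collects the tools. Section \ref{sec:limit} constructs the limit functions. Section \ref{sec:scaling} contains the proofs of Theorems \ref{thm:soft}, \ref{thm:general} and \ref{thm:converse} and of Corollary \ref{cor:zeros}. Theorem \ref{thm:generic} is proved in Section \ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted potential theory}
We use the following standard facts; see \cite[Chapters I and III]{ST} for the last three.

\begin{enumerate}[(P1)]
\item $T_n$ is unique, and $w^nT_n$ takes the values $\pm1$ alternately at $n+1$ points of $\Sigma$. Hence $T_n$ has exactly one zero between consecutive alternation points.
\item If $\deg P\le n$ and $w^n|P|\le1$ on $\sS$, then $|P|\le e^{nu}$ on $\bbC$.
\item The zeros of $T_n$ stay in a compact set, and their normalized counting measures converge weakly to $\mu$.
\item If $\Sigma$ is a compact interval and $w>0$, then $u$ is continuous and $u\le Q$ on $\Sigma$, with equality on $\sS$.
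\end{enumerate}

The conclusion of (P4) also holds under (H). Indeed, the H\"older bound makes $u$ continuous, so $\{x\in\Sigma:we^u>1\}$ is relatively open and of capacity zero, hence empty. Under (H), therefore, the constraint defining $T_n$ is equivalent to $|P|\le e^{nu}$ on $\bbC$.

For a measure $\lambda$ on $\bbR$ and $x\in\bbR$ put
\[
\cN_\lambda(x,r)=\int_0^r\lambda([x-t,x+t])\,\frac{dt}t .
\]
By Jensen's formula, the mean of a potential $U$ of $\lambda$ over the circle $|z-x|=r$ equals $U(x)+\cN_\lambda(x,r)$.

We will work with measures that satisfy, for some $K,\alpha>0$,
\begin{equation}\tag{A}
\lambda([x-t,x+t])\le K(1+|x|)^Kt^\alpha,\qquad x\in\bbR,\ 0<t\le1 .
\end{equation}
Their potentials are continuous. With $L=\max(1,K/\alpha)$ we have
\begin{equation}\label{eq:Nbound}
\cN_\lambda(x,r)\le K/\alpha\qquad\text{for }r\le(1+|x|)^{-L}.
\end{equation}

\begin{lemma}\label{lem:gauge}
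Let $\nu_n$ satisfy \textup{(A)} with common constants, and let $\nu_n\to\nu$ vaguely. Let $U_n,U$ be potentials of $\nu_n,\nu$. Then there are real entire functions $p_n$ with $U_n-\Re p_n\to U$ locally uniformly on $\bbC$.
\end{lemma}

\begin{proof}
Fix an integer $j>K+1$. Let $k(z,t)=\log|z-t|$ for $|t|\le1$. For $|t|>1$ let $k(z,t)=\log|E_j(z/t)|$, where $E_j$ is the Weierstrass factor of genus $j$. By (A), the contributions to $\int k(z,t)\,d\nu_n(t)$ from large $|t|$ and from $t$ close to $z$ are small, uniformly in $n$ and locally uniformly in $z$. Since $\nu$ has no atoms, these integrals converge locally uniformly to $\int k(z,t)\,d\nu(t)$. They differ from $U_n$ and $U$ by symmetric harmonic functions, and such functions are real parts of real entire functions.
\end{proof}

We call $(p_n)$ a \emph{gauge} if $U_n-\Re p_n\to U$ locally uniformly. We also allow each $p_n$ to be defined only on a disc, where it is holomorphic and real on $\bbR$, provided that these discs exhaust $\bbC$.

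\subsection{Herglotz functions}
A Herglotz function is a holomorphic function on $\bbC_+$ with nonnegative imaginary part. We need three elementary estimates.

First, let $\psi\not\equiv0$ be a constant multiple of a Herglotz function. By the Schwarz--Pick lemma, $\log|\psi|$ is $1$-Lipschitz for the hyperbolic metric of $\bbC_+$. Hence
\begin{equation}\label{eq:pick}
|\psi(z)|\le|\psi(\zeta)|\,\frac{|z-\bar\zeta|^2}{\Im z\,\Im\zeta},\qquad z,\zeta\in\bbC_+ .
\end{equation}

Second, let $H$ be a Herglotz function with $H(iy)=o(y)$ as $y\to\infty$. Then, uniformly in $0<\eta\le R$,
\begin{equation}\label{eq:kolm}
\frac1R\int_{-2R}^{-R}|H(x+i\eta)|^{1/2}dx=o(R^{1/2}),\qquad R\to\infty .
\end{equation}
Indeed, the harmonic function $\Re\sqrt{-iH}$ lies between $|H/2|^{1/2}$ and $|H|^{1/2}$. Its Poisson integral over the line $\Im z=\eta$, evaluated at $i(R+\eta)$, is at most its value there.

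Third, the mean of $\log|\Im z|$ over any circle of radius $r$ is at least $\log(r/2)$. So if $\Phi$ is holomorphic on $|z-z_0|\le r$, then
\begin{equation}\label{eq:axis}
|\Phi(z)|\le A|\Im z|^{-k}\ \text{ on }|z-z_0|=r\quad\Longrightarrow\quad|\Phi(z_0)|\le A(2/r)^k .
\end{equation}

\subsection{Alternating polynomials}\label{sec:alt}
Let $\lambda$ be a compactly supported measure on $\bbR$ of integer mass $d\ge2$. Assume that $U_\lambda(z)=\int\log|z-t|\,d\lambda(t)+\mathrm{const}$ is continuous. Let $\cP_\lambda$ be the set of real polynomials $P$ with $\deg P\le d$ and $|P|\le e^{U_\lambda}$ on $\bbC$. By the maximum principle it suffices to check this inequality on $\supp\lambda$, and equality can hold only on $\supp\lambda$.

We call $P\in\cP_\lambda$ \emph{alternating} if $Pe^{-U_\lambda}$ takes the values $\pm1$ alternately at $d$ real points $\xi_1<\dots<\xi_d$. Under (H), the polynomial $T_n$ is alternating for $\lambda=n\mu$ and $U_\lambda=nu$.

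\begin{lemma}\label{lem:zol}
For every $s\in\bbR$ there is an alternating polynomial $Z$ with $Z(s)=0$ and $Z'(s)>0$.
\end{lemma}

\begin{proof}
Let $Z$ maximize $P'(s)$ over all $P\in\cP_\lambda$ with $P(s)=0$. Then $Z'(s)>0$. Suppose that $Z$ is not alternating. Then it changes sign at most $d-2$ times on the compact set where $|Z|=e^{U_\lambda}$, and this set does not contain $s$. Choose a real polynomial $V$ of degree at most $d-2$ with $VZ>0$ on this set. For small $\epsilon>0$, the polynomial $Z-\epsilon(z-s)^2V$ has modulus strictly less than $e^{U_\lambda}$ on $\supp\lambda$. It has the same value and derivative at $s$ as $Z$, so a multiple of it contradicts maximality.
\end{proof}

Let $P$ be alternating, and let $B$ be a real multiple of $\prod_k(z-\xi_k)$. With the right sign of $B$ we have
\[
m(z):=\frac{P(z)}{B(z)}=c+\sum_{k=1}^d\frac{c_k}{\xi_k-z},\qquad c\in\bbR,\quad c_k>0 .
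\]
Thus $m$ is a Herglotz function. If $\deg V<d$, then
\[
\frac{V(z)}{B(z)}=\sum_k\frac{V(\xi_k)}{P(\xi_k)}\frac{c_k}{\xi_k-z}.
\]
Since $\Im m(\zeta)=\Im\zeta\sum_kc_k|\xi_k-\zeta|^{-2}$, it follows that
\begin{equation}\label{eq:dual}
\Big|\frac{V(\zeta)}{B(\zeta)}\Big|\le\frac{\Im m(\zeta)}{\Im\zeta}\,\sup_{x\in\bbR}|x-\zeta|\,|V(x)|\,e^{-U_\lambda(x)},\qquad\zeta\in\bbC_+ .
\end{equation}

\section{Properties of the limit functions}\label{sec:limit}

\subsection{A lower bound}
Let $\lambda,P,B,m$ be as in Section \ref{sec:alt}. For $j=1,\dots,d$ choose a point $t_j$ with $\lambda((t_j,\infty))=j-\frac12$. We call these points \emph{nodes}. An open interval of mass at least $N+1$ contains at least $N$ nodes.

\begin{lemma}\label{lem:master}
Let $\mathcal T$ be a nonempty set of nodes and let $\zeta\in\bbC_+$. Then
\[
e^{U_\lambda(\zeta)}\le|B(\zeta)|\,\Im m(\zeta)\,\sup_{x\in\bbR}\,\inf_{r>0}\Lambda(x,r),
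\]
where
\[
\Lambda(x,r)=2e^{\cN_\lambda(x,r)}\,\frac{|x-\zeta|\,(|x-\zeta|+r)^2}{r\,(\Im\zeta)^2}\prod_{t\in\mathcal T}\frac{|\zeta-t|}{\max(r,|x-t|)} .
\]
\end{lemma}

\begin{proof}
Let $Y(z)=\prod_{j=1}^d(z-t_j)$ and $D(t)=\#\{j:t_j>t\}-\lambda((t,\infty))$. Then $D$ has compact support and $|D|\le\frac12$. Integration by parts gives
\[
\log Y(z)-\int\log(z-t)\,d\lambda(t)=\int\frac{D(t)}{t-z}\,dt,\qquad z\in\bbC_+ .
\]
The imaginary part of the right-hand side lies in $[-\frac\pi2,\frac\pi2]$. So $|Y|=|\psi|e^{U_\lambda}$ on $\bbC_+$, where $i\psi$ is a Herglotz function.

Put $V(z)=Y(z)/\prod_{t\in\mathcal T}(z-t)$. We bound $\log|V(x)|$ by its mean over $|z-x|=r$. The mean of $\log|z-t|$ is $\log\max(r,|x-t|)$, and the mean of $\log|\Im z|$ is $\log(r/2)$. Using the symmetry of $|Y|e^{-U_\lambda}$ and \eqref{eq:pick}, we get
\[
|V(x)|e^{-U_\lambda(x)}\le2e^{\cN_\lambda(x,r)}|\psi(\zeta)|\,\frac{(|x-\zeta|+r)^2}{r\,\Im\zeta}\prod_{t\in\mathcal T}\frac1{\max(r,|x-t|)} .
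\]
Insert this and $|V(\zeta)|=|\psi(\zeta)|e^{U_\lambda(\zeta)}/\prod_{t\in\mathcal T}|\zeta-t|$ into \eqref{eq:dual}. The factor $|\psi(\zeta)|$ cancels, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\lambda$ satisfy \textup{(A)}. There are $N_0,M,C$, depending only on $K$ and $\alpha$, with the following property. If $\rho\ge1$ and $\lambda((-\rho,\rho))\ge N_0+1$, then
\[
e^{U_\lambda(\zeta)}\le C\,\frac{(\rho+|\zeta|)^M}{(\Im\zeta)^2}\,|B(\zeta)|\,\Im m(\zeta)\le C\,\frac{(\rho+|\zeta|)^M}{(\Im\zeta)^2}\,|P(\zeta)|,\qquad\zeta\in\bbC_+ .
\]
\end{lemma}

\begin{proof}
Let $N_0=\lceil L\rceil+3$, and let $\mathcal T$ consist of $N_0$ nodes in $(-\rho,\rho)$. Take $r=(1+|x|)^{-L}$, so that \eqref{eq:Nbound} applies, and put $X=\rho+|\zeta|$. If $|x|\le2X$, then $|x-\zeta|\le3X$ and $1/r\le(3X)^L$. So $(\Im\zeta)^2\Lambda(x,r)$ is at most a constant times a fixed power of $X$. If $|x|>2X$, each factor of the product is at most $2X/|x|$. Then
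\[
(\Im\zeta)^2\Lambda(x,r)\le C|x|^{3+L}(2X/|x|)^{N_0}\le C'X^{3+L}.
\]
This proves the first inequality. The second holds because $|B|\Im m\le|Bm|=|P|$.
\end{proof}

\subsection{Limits of alternating polynomials}\label{sec:abstract}
In this subsection $\nu_n$ are compactly supported measures of integer mass that satisfy (A) with common constants. We write $U_n=U_{\nu_n}$ and assume:
\begin{enumerate}
\item[(B)] $\nu_n\to\nu$ vaguely, and on some half-line $(-\infty,-t_0]$ the measure $\nu$ has a density comparable to $|t|^\beta$, where $\beta>-1$.
\end{enumerate}
We fix a potential $U$ of $\nu$ and a gauge $(p_n)$. Let $P_n$ be alternating for $\nu_n$, and let $B_n,m_n$ be associated with $P_n$ as in Section \ref{sec:alt}.

Along the half-line, at the height of the local spacing of the nodes, the polynomial loss in Lemma \ref{lem:poly} disappears.

\begin{lemma}\label{lem:sharp}
There are $C$ and $R_0$ with the following property. If $R\ge R_0$ and $\zeta=x_0+iR^{-\beta}$ with $x_0\in[-2R,-R]$, then for all sufficiently large $n$
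\[
e^{U_n(\zeta)}\le C\,|B_n(\zeta)|\,\Im m_n(\zeta).
\]
\end{lemma}

\begin{proof}
Put $\eta=R^{-\beta}$, so that $\eta/R\to0$. Put $\beta'=\min(1,1+\beta)$ and fix an integer $N\ge3+(L+1)/\beta'$. Constants in this proof do not depend on $R,x_0,x$ or $n$.

By (B) there is a constant $A$ such that $\nu((x_0-A\eta,x_0+A\eta))>N+1$ for large $R$. For large $n$ this interval contains a set $\mathcal T$ of $N$ nodes of $\nu_n$. We apply Lemma \ref{lem:master} and write $\Delta=|x-\zeta|/\eta\ge1$.

Let $x\in[-3R,-R/2]$, and take $r=\eta$. By (B) we have $\cN_\nu(x,\eta)\le C$. By Jensen's formula and the convergence $U_n-\Re p_n\to U$, also $\cN_{\nu_n}(x,\eta)\le C+1$ on this interval for large $n$. For $t\in\mathcal T$ we have $|\zeta-t|\le(A+1)\eta$, and hence $|x-\zeta|\le(A+2)\max(\eta,|x-t|)$. So each factor of the product is at most $C/\Delta$, and $\Lambda(x,r)\le C\Delta^{3-N}\le C$.

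For all other $x$ we have $|x-x_0|\ge(R+|x|)/4$. Consequently
\[
\Delta\ge\tfrac14(R+|x|)^{\beta'},
\]
and for large $R$ each factor of the product is again at most $C/\Delta$. Take $r=(R+|x|)^{-L}$. Then \eqref{eq:Nbound} applies, $r\le|x-\zeta|$, and $\eta/r\le(R+|x|)^{L+1}\le C\Delta^{(L+1)/\beta'}$. Therefore
\[
\Lambda(x,r)\le C\Delta^{3-N}\eta/r\le C.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
The functions $f_n=P_ne^{-p_n}$ form a normal family. Every subsequential limit $f$ lies in $\cB_U$ and has the following properties.
\begin{enumerate}[\rm(a)]
\item $e^{U(z)}\le C(1+|z|)^M(\Im z)^{-2}|f(z)|$ for $z\in\bbC_+$.
\item $f$ has infinitely many zeros, all real and simple. Between any two of them there is a point where $|f|=e^U$.
\item If $g\in\cB_U$ and $f(s)=g(s)=0$, then $|g'(s)|\le|f'(s)|$. Equality holds only for $g=\pm f$.
\end{enumerate}
\end{proposition}

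\begin{proof}
Normality and $f\in\cB_U$ follow from $|f_n|\le e^{U_n-\Re p_n}$. Scale $B_n$ so that $|m_n(i)|=1$. By \eqref{eq:pick} and \eqref{eq:axis}, the functions $B_ne^{-p_n}=f_n/m_n$ are locally bounded on $\bbC$. Passing to a subsequence, we may assume that $f_n\to f$ and $B_ne^{-p_n}\to B$ on $\bbC$, and that $m_n\to m$ on $\bbC_+$.

Since $\nu$ has infinite mass, Lemma \ref{lem:poly} applies for large $n$ with a fixed $\rho$. In the limit, Lemmas \ref{lem:poly} and \ref{lem:sharp} give
\begin{align}
e^{U(z)}&\le C(1+|z|)^M(\Im z)^{-2}|B(z)|\Im m(z),&&z\in\bbC_+,\label{eq:lim1}\\
e^{U(\zeta)}&\le C|B(\zeta)|\Im m(\zeta),&&\zeta\in[-2R,-R]+iR^{-\beta},\ R\ge R_0 .\label{eq:lim2}
\end{align}
By \eqref{eq:lim1}, $B\not\equiv0$ and $\Im m>0$. Since $f=mB$, we obtain (a).

The function $m=f/B$ is a real meromorphic Herglotz function. So its zeros and poles are real, simple and interlacing. By Hurwitz's theorem every zero of $B$ is a limit of alternation points, and hence $|f|=e^U>0$ there. Thus the zeros of $B$ are exactly the poles $\xi_k$ of $m$, and the zeros of $f$ are exactly those of $m$, with multiplicities.

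From \eqref{eq:lim2} and $|mB|\le e^U$ we get $\Im m(\zeta)\ge|m(\zeta)|/C$ at $\zeta=-R+iR^{-\beta}$. Here $\arg\zeta\to\pi$ as $R\to\infty$, so this is impossible for a real rational function. Hence $m$ has infinitely many poles and zeros, which proves (b).

For (c), write the Herglotz representation
\[
m(z)=az+a'+\sum_kc_k\Big(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\Big),\qquad c_k>0,\quad\sum_k\frac{c_k}{1+\xi_k^2}<\infty .
\]
Let $g\in\cB_U$, and put $\epsilon_k=g(\xi_k)/f(\xi_k)\in[-1,1]$. Then
\[
\Phi(z)=\frac{g(z)}{B(z)}-\sum_k\epsilon_kc_k\Big(\frac1{\xi_k-z}-\frac{\xi_k}{1+\xi_k^2}\Big)
\]
is a real entire function. We claim that it is constant.

The sum equals $H_+-H_-$, where $H_\pm$ are Herglotz functions with $H_\pm(iy)=o(y)$. By \eqref{eq:lim1} and \eqref{eq:pick}, $|\Phi(z)|\le C(1+|z|)^{M'}|\Im z|^{-3}$ for some $M'$. By \eqref{eq:axis} and Liouville's theorem, $\Phi$ is a polynomial.

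Let $H_0(z)=m(z)-az$ and $\eta=R^{-\beta}$. On the segment $[-2R,-R]+i\eta$, inequality \eqref{eq:lim2} gives
\[
|\Phi|\le C\Im m+|H_+|+|H_-|\le Ca\eta+C|H_0|+|H_+|+|H_-| .
\]
By \eqref{eq:kolm} and $\eta=o(R)$, the mean of $|\Phi|^{1/2}$ over this segment is $o(R^{1/2})$. For a nonconstant polynomial this mean is at least a constant times $R^{1/2}$. So $\Phi$ is constant, as claimed.

Differentiating, we obtain the interpolation formula
\begin{equation}\label{eq:interp}
\Big(\frac gB\Big)'(z)=\sum_k\frac{\epsilon_kc_k}{(\xi_k-z)^2},\qquad g\in\cB_U .
\end{equation}
It applies in particular to $g=f$, for which all $\epsilon_k$ equal $1$. If $f(s)=g(s)=0$, then $B(s)\ne0$, and \eqref{eq:interp} at $z=s$ gives $|g'(s)|\le|f'(s)|$. Equality forces either $\epsilon_k=1$ for all $k$ or $\epsilon_k=-1$ for all $k$. Then $(g\mp f)/B$ is constant by \eqref{eq:interp}, and it vanishes at $s$.
\end{proof}

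\begin{theorem}\label{thm:abstract}
Assume \textup{(A)} and \textup{(B)}.
\begin{enumerate}[\rm(i)]
\item Problem \eqref{eq:problem} has a unique solution $F_s$, and $F_s$ has properties \textup{(a)--(c)}. The map $s\mapsto F_s$ is continuous, and $F_t=\pm F_s$ if and only if $F_s(t)=0$.
\item Let $s_n$ be a zero of $P_n$ nearest to $0$, and let $\sigma_n=\operatorname{sgn}P_n'(s_n)$. Then $(s_n)$ is bounded and $P_ne^{-p_n}-\sigma_nF_{s_n}\to0$ locally uniformly. Every subsequential limit of $P_ne^{-p_n}$ is of the form $\pm F_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_{n,s}$ be the polynomial given by Lemma \ref{lem:zol} for $\nu_n$. Every subsequential limit $f$ of $Z_{n,s}e^{-p_n}$ satisfies $f(s)=0$ and $f'(s)\ge0$. By (b) we have $f'(s)>0$. By (c), $f$ is the unique solution of \eqref{eq:problem}. Therefore
\begin{equation}\label{eq:Zconv}
Z_{n,s}e^{-p_n}\to F_s
\end{equation}
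along the full sequence. The assertion about $F_t$ also follows from (c).

Let $s_j\to s$. Choose $n_j\uparrow\infty$ with $Z_{n_j,s_j}e^{-p_{n_j}}-F_{s_j}\to0$. Proposition \ref{prop:main}, applied along $(n_j)$, shows as before that $Z_{n_j,s_j}e^{-p_{n_j}}\to F_s$. This proves continuity.

For (ii), every subsequential limit of $P_ne^{-p_n}$ is nonzero and has zeros. So $(s_n)$ is bounded by Hurwitz's theorem. Suppose that along a subsequence $s_n\to s$, $\sigma_n=\sigma$ and $P_ne^{-p_n}\to f$. Then $f(s)=0$ and $\sigma f'(s)>0$, so $f=\sigma F_s$ by (c). Since also $F_{s_n}\to F_s$, the claim follows.
\end{proof}

\subsection{The soft edge family}
We now specialize to
\begin{equation}\label{eq:airy}
d\nu(t)=\tfrac1\pi|t|^{1/2}\,\mathbf 1_{t<0}\,dt,\qquad U(z)=-\tfrac23\Re z^{3/2},
\end{equation}
with the principal branch. Theorem \ref{thm:abstract} applies, since $\nu$ is the limit of rescaled semicircle laws satisfying (A).

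We use the following theorem of MacLane \cite{Mac} and Vinberg \cite{Vin}, in the form of \cite[Theorem 2]{EY}. If $f$ belongs to the Laguerre--P\'olya class, then $\log f$ maps $\bbC_+$ conformally onto a $V$-comb. A $V$-comb is obtained from a region $\{\pi j_1<\Im\omega<\pi j_2\}$, with $-\infty\le j_1<j_2\le\infty$, by removing rays $i\pi j+(-\infty,y_j]$. Here $j$ is an integer and $y_j\in[-\infty,\infty)$.

\begin{proposition}\label{prop:comb}
For every $h\in[0,\infty)$ there is exactly one conformal map $\varphi_h:\bbC_+\to\Omega_h$ satisfying \eqref{eq:norm}. The function $\cA_h=\exp\varphi_h$ extends to a real entire function. For the data \eqref{eq:airy},
\[
\{\pm F_s:s\in\bbR\}=\{\pm\cA_h:0\le h<\infty\}.
\]
\end{proposition}

\begin{proof}
Let $f=\pm F_s$. We have $|f|\le1$ on $\bbR$ and $|f(x)|\le\exp(-\frac23x^{3/2})$ for $x\ge0$. We claim that all real points with $|f|=e^U$ are negative. At a positive point, equality would give $\log|f|\equiv U$ by the maximum principle in $\bbC\setminus(-\infty,0]$. This is impossible because $f$ has zeros. At $0$, equality would give $f'(0)=0$ and $|f(x)|\ge1-Cx^2$, contradicting the bound for small $x>0$.

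By (b), at most one zero of $f$ is positive. So the zeros can be listed as $x_1>x_2>\cdots$, and we choose the sign so that $f>0$ on $(x_1,\infty)$.

The function $f$ has order at most $3/2$ and only real zeros. Hence it belongs to the Laguerre--P\'olya class, and $f'/f$ is strictly decreasing on each interval free of zeros. So $f$ has exactly one critical point in $(x_{k+1},x_k)$. By (b) and $|f|\le1$, the critical value is $(-1)^k$. Since $f\to0$ at $+\infty$, there is also exactly one critical point in $(x_1,\infty)$. Its critical value is $e^{-h}$ for some $h\in[0,\infty)$.

Let $\varphi=\log f$ be the branch on $\bbC_+$ that is real on $(x_1,\infty)$. Its boundary values trace the ray $(-\infty,-h]$ on $(x_1,\infty)$, and the ray $i\pi k+(-\infty,0]$ on $(x_{k+1},x_k)$. So the $V$-comb $\varphi(\bbC_+)$ is $\Omega_h$. By (a),
\begin{equation}\label{eq:phiasym}
\Re\varphi(iy+c)=U(iy+c)+O(\log y),\qquad y\to\infty,
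\end{equation}
for each real $c$. In particular $\varphi$ satisfies \eqref{eq:norm}.

Any other conformal map onto $\Omega_h$ is $\varphi\circ\chi$, where $\chi$ is an automorphism of $\bbC_+$. Suppose that it satisfies \eqref{eq:norm}. Since $\Re\varphi$ is bounded above on bounded sets, $\chi(\infty)=\infty$, that is, $\chi(z)=az+c$. The leading term in \eqref{eq:phiasym} gives $a=1$. Then $U(iy+c)-U(iy)=-c\sqrt{y/2}+o(1)$ gives $c=0$. So $\varphi=\varphi_h$ is unique and $f=\cA_h$.

It remains to see that every $h$ occurs. The function $\mathcal M(s)=\max_{x\ge s}|F_s(x)|$ is continuous and tends to $0$ as $s\to\infty$. If $s$ is not the largest zero of $F_s$, then $\mathcal M(s)=1$, and such $s$ exist. If $s$ is the largest zero, then $F_s=\cA_h$ with $e^{-h}=\mathcal M(s)$. By the intermediate value theorem every $h>0$ occurs. Finally, let $s_*$ be the largest $s$ with $\mathcal M(s)=1$. For $s>s_*$ we have $F_s\ge0$ on $[s,\infty)$. By continuity the same holds for $s_*$. So $s_*$ is the largest zero of $F_{s_*}$, and $h=0$ occurs as well.
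\end{proof}

The proof also shows that $a_1<a_0<0$, and that $a_0$ is the only point of $[a_1,\infty)$ where $\cA_0=1$.

\begin{lemma}\label{lem:outer}
In the setting of Section \ref{sec:abstract}, let $\nu$ and $U$ be given by \eqref{eq:airy}. Suppose that there are points $\xi_n\le0$ with $P_n(\xi_n)=e^{U_n(\xi_n)}$ such that $P_n$ has no zeros in $(\xi_n,\infty)$. Then $P_ne^{-p_n}\to\cA_0$ and $\xi_n\to a_0$.
\end{lemma}

\begin{proof}
Suppose that $P_ne^{-p_n}\to f=\pm\cA_h$ along a subsequence, and let $x_1$ be the largest zero of $f$. By Hurwitz's theorem, every limit point $\xi$ of the corresponding $\xi_n$ lies in $[x_1,0]$. There $f(\xi)=e^{U(\xi)}=1$. Hence $f=\cA_0$ and $\xi=a_0$.
\end{proof}

\section{Scaling limits}\label{sec:scaling}

\subsection{Power laws}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put
\begin{equation}\label{eq:rescale}
\nu_n(E)=n\mu(b+\delta_nE),\qquad U_n(z)=nu(b+\delta_nz),\qquad P_n(z)=T_n(b+\delta_nz).
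\end{equation}
Condition (H) with $r=\delta_n(1+|x|)$ gives (A) with constants independent of $n$. The power laws give (B) with $\beta=\gamma-1$. Since $P_n$ is alternating for $\nu_n$, parts (i) and (ii) follow from Lemma \ref{lem:gauge} and Theorem \ref{thm:abstract}. Note that (ii) holds for every gauge.

Let $b=\max\sS$. All $n+1$ alternation points of $P_n$ lie in $\supp\nu_n\subset(-\infty,0]$. Lagrange interpolation at these points gives $|Z|\le P_n$ on $[0,\infty)$ for every $Z\in\cP_{\nu_n}$. Take $Z=Z_{n,s}$ and use \eqref{eq:Zconv}. Every subsequential limit $f$ of $P_ne^{-p_n}$ then satisfies $|F_s|\le f$ on $[0,\infty)$ for all $s$. Since $f$ itself belongs to $\{\pm F_s\}$, this determines $f$ on $[0,\infty)$, and hence on $\bbC$. This proves (iii).

The last assertion follows from Proposition \ref{prop:comb}, and from Lemma \ref{lem:outer} applied to the largest alternation point.
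\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
For $k\ge1$, use Theorem \ref{thm:general} and Hurwitz's theorem, noting that all zeros of $T_n$ lie to the left of $b$.

For $k=0$, let $x^*$ be the largest point with $w^n|T_n|=1$. It lies in $\sS$. For $x>x^*$ in $\Sigma$ and $P\not\equiv0$, Lagrange interpolation gives
\[
w(x)^n|P(x)|\le w(x)^n|T_n(x)|\sup_\Sigma w^n|P|<\sup_\Sigma w^n|P| .
\]
So $x_{n,0}=x^*$, and Lemma \ref{lem:outer} applies with $\xi_n=(x^*-b)/\delta_n$.

The substitution $x\mapsto A_nx$ turns the Freud weight into $w^n$, where $w$ does not depend on $n$. The equilibrium measure of $w$ is the Ullman distribution on $[-1,1]$, with density
\[
\frac\ell\pi\int_{|x|}^1\frac{y^{\ell-1}}{\sqrt{y^2-x^2}}\,dy ;
\]
see \cite[Section IV.5]{ST}. It satisfies (H) at $b=1$, and its density is asymptotic to $\frac{\sqrt2\,\ell}\pi\sqrt{1-x}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
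That (i) implies (ii) follows from Theorem \ref{thm:general}(iii) and Hurwitz's theorem.

Assume (ii), and use \eqref{eq:rescale} with $\delta_n=n^{-1/\gamma}$. Then (A) holds uniformly. For each $k$, the $k$-th largest zero of $P_n$ converges to a finite limit $-y_k$.

We claim that there is $\rho\ge1$ with
\begin{equation}\label{eq:mass}
\nu_n((-\rho,\rho))\ge N_0+1\quad\text{for all large }n.
\end{equation}
Otherwise a subsequence of $\nu_n$ converges vaguely to a measure of finite mass. Such a measure has a potential $U\le C\log(2+|z|)$. By Lemma \ref{lem:gauge}, a further subsequence of $P_ne^{-p_n}$ converges to an entire function $f$ with $|f|\le e^U$, that is, to a polynomial. The largest alternation point of $P_n$ lies between its largest zero and $0$, so it stays bounded, and therefore $f\not\equiv0$. But by Hurwitz's theorem $f$ has infinitely many zeros, counted with multiplicity. This contradiction proves \eqref{eq:mass}.

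Lemma \ref{lem:poly} now gives, for large $n$,
\[
0\le U_n(z)-\log|P_n(z)|\le M\log(\rho+|z|)-2\log|\Im z|+C .
\]
Let $z_n(t)$ be the number of zeros of $P_n$ in $[-t,0]$. Averaging over $|z|=R$ and over $|z|=1$, we obtain from Jensen's formula
\begin{equation}\label{eq:jensen}
\Big|\int_1^R\big(\nu_n([-t,0])-z_n(t)\big)\frac{dt}t\Big|\le C\log R,\qquad R\ge2 .
\end{equation}
In particular $z_n(t)$ is bounded for each $t$, so $y_k\to\infty$. Hence $\int_1^Rz_n(t)\,dt/t$ converges to some $J(R)$.

Put $\Gamma(r)=r^{-\gamma}\cN_\mu(b,r)$, which is bounded by (H). Since
\[
\int_1^R\nu_n([-t,0])\,\frac{dt}t=R^\gamma\Gamma(R\delta_n)-\Gamma(\delta_n),
\]
inequality \eqref{eq:jensen} yields
\[
\limsup_{n\to\infty}|\Gamma(R\delta_n)-R^{-\gamma}J(R)|\le CR^{-\gamma}\log R .
\]
As $\delta_{n+1}/\delta_n\to1$ and $\cN_\mu(b,\cdot)$ is monotone, the same bound holds with $\Gamma(r)$, $r\downarrow0$, in place of $\Gamma(R\delta_n)$. Letting $R\to\infty$, we see that $\Gamma(r)$ has a limit $\Gamma_0$.

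For $c>1$ we have
\[
\mu([b-r,b])\log c\le\cN_\mu(b,cr)-\cN_\mu(b,r)\le\mu([b-cr,b])\log c .
\]
Letting $r\downarrow0$ and then $c\downarrow1$ gives $t^{-\gamma}\mu([b-t,b])\to\gamma\Gamma_0$. The limit is positive by \eqref{eq:mass}.
\end{proof}

\subsection{Locally analytic weights}
We now remove the global assumption (H). The idea is to absorb the distant zeros of $T_n$ into the weight. We treat three cases together. In each, $Q$ agrees on $\Sigma$ near $b$ with a real analytic function, and $\mu$ has near $b$ a density asymptotic to $\frac\kappa\pi|x-b|^\beta$ on the sides indicated.
\begin{itemize}
\item \emph{Soft edge}, $\beta=\frac12$: as in Theorem \ref{thm:soft}.
\item \emph{Bulk}, $\beta=0$: $b$ is interior to $\Sigma$, and the asymptotics hold on both sides.
\item \emph{Hard edge}, $\beta=-\frac12$: $\Sigma\cap[b-\eta,b+\eta]=[b-\eta,b]$ for small $\eta$, and the asymptotics hold on the left.
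\end{itemize}
Let $\omega=-1,\,-i,\,1$, respectively. For $\Im z\ge0$ put $U(z)=\Re(\omega z^{1+\beta})/(1+\beta)$, and extend $U$ by symmetry. Thus $U$ is $-\frac23\Re z^{3/2}$, $|\Im z|$ or $2\Re\sqrt z$.

\begin{theorem}\label{thm:local}
In each of these cases put $\delta_n=(\kappa n)^{-1/(1+\beta)}$. There are $b_n\to b$, signs $\sigma_n$ and a bounded real sequence $(s_n)$ such that
\[
(w^nT_n)(b_n+\delta_nz)-\sigma_nF_{s_n}(z)\to0
\]
locally uniformly on $\bbC$. In the bulk and at a hard edge, $b_n=b$.
\end{theorem}

In the bulk, $F_s(z)=\sin(z-s)$ by Bernstein's inequality.

\begin{proof}
Fix $\eta>0$ so small that $Q$ is holomorphic on $|z-b|<2\eta$, that $\mu((b-\eta,b-\eta/2))>0$, and that $I=\Sigma\cap[b-\eta,b+\eta]$ is an interval $[b-\eta,a']$. Here $a'=b$ at a hard edge, and $a'=b+\eta$ otherwise. Let $\mathbb D$ be the disc $|z-b|<\eta/2$.

\emph{Step 1: a local problem.} Fix $n+1$ alternation points of $T_n$. Let $d=d_n$ of them lie in $I$, and let $a=a_n$ be the smallest of these. By (P3), $d\to\infty$ and $a<b-\eta/2$ for large $n$.

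Factor $T_n=P_n\Pi_n$ as follows. The polynomial $P_n$ carries the $d-1$ zeros between these $d$ points. If there is a further alternation point to their right, $P_n$ also carries the zero just before it. Then $\deg P_n\in\{d-1,d\}$. The polynomial $\Pi_n$ has no zeros in $[a,b+\eta]$, and we take it to be positive there.

Put $Q_n=nQ-\log\Pi_n$, which is holomorphic near $[a,a']\cup\mathbb D$. Let $\lambda_n$ be the equilibrium measure of mass $d$ on $[a,a']$ in the field $Q_n$. By (P4), its potential $U_{\lambda_n}$ is continuous and can be normalized so that $U_{\lambda_n}\le Q_n$ on $[a,a']$, with equality on $\supp\lambda_n$. We have $|P_n|\le e^{Q_n}$ on $[a,a']$, with equality and alternating signs at $d$ points. Hence $P_n$ is alternating for $\lambda_n$.

\emph{Step 2: a H\"older bound.} Put $v_n=\frac1n(U_{\lambda_n}+\log|\Pi_n|)$. This function is subharmonic, and its Riesz measure has total mass at most $(n+1)/n\le2$. It satisfies $v_n\le Q$ on $[a,a']$, with equality on $\supp\lambda_n$.

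Let $x\in\supp\lambda_n$ and let $t$ be small. Choose an interval $J\subset[a,a']$ of length $t^{1/3}$ containing $x$, and let $g_J$ be its Green function with pole at infinity. By the maximum principle, for $|z-x|=t$,
\[
v_n(z)\le\max_JQ+2g_J(z)\le Q(x)+Ct^{1/3}=v_n(x)+Ct^{1/3}.
\]
Jensen's formula gives $\cN_{\lambda_n}(x,t)\le Cnt^{1/3}$. Since $d\le n+1$, it follows that
\begin{equation}\label{eq:holder}
\lambda_n([x-t,x+t])\le Cnt^{1/3}\qquad\text{for all }x\in\bbR,\ t>0 .
\end{equation}

After dilation by $n^3$, the measures $\lambda_n$ therefore satisfy (A) with common constants. Lemma \ref{lem:poly} with $\rho=O(n^3)$ gives
\[
0\le U_{\lambda_n}-\log|P_n|\le C\log n
\]
on each compact subset of $\bbC\setminus\bbR$. So $v_n-\frac1n\log|T_n|\to0$ there. Differentiating these harmonic functions and using (P3), we obtain
\begin{equation}\label{eq:Gconv}
G_n(z):=2\partial_zv_n(z)\to G(z):=\int\frac{d\mu(t)}{z-t},\qquad z\in\bbC\setminus\bbR .
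\end{equation}
Moreover $|G_n(z)|\le2/|\Im z|$.

\emph{Step 3: the density of $\lambda_n$ near $b$.} Let $e(t)=(t-a)(t-a')$ and $g_n(z)=\int(z-t)^{-1}d\lambda_n(t)$. The weighted energy of $\lambda_n$ is stationary under $t\mapsto t+\epsilon X(t)$ for every smooth $X$ vanishing at $a$ and $a'$. That is,
\[
\iint\frac{X(s)-X(t)}{s-t}\,d\lambda_n(s)\,d\lambda_n(t)=2\int Q_n'X\,d\lambda_n .
\]
For $X(t)=e(t)/(z-t)$ the left-hand side is $e(z)g_n(z)^2-d^2$. This gives the classical identity (cf.\ \cite{DKM})
\[
e(z)\big(g_n(z)-Q_n'(z)\big)^2=d^2+e(z)Q_n'(z)^2+2\int\frac{(eQ_n')(t)-(eQ_n')(z)}{z-t}\,d\lambda_n(t).
\]
The right-hand side is holomorphic in $\mathbb D$, and $g_n-Q_n'=n(G_n-Q')$. Hence $q_n=(G_n-Q')^2$ is holomorphic in $\mathbb D$ in the soft and bulk cases, and $(z-b)q_n$ is holomorphic there in the hard case.

By \eqref{eq:axis}, \eqref{eq:Gconv} and Vitali's theorem, these holomorphic functions converge locally uniformly in $\mathbb D$. The limit is $q=(G-Q')^2$, or $(z-b)q$ in the hard case. By Stieltjes inversion, $\mu$ has density $\frac1\pi\sqrt{\max(-q,0)}$ in $\mathbb D\cap\bbR$. So our hypothesis says that
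\[
q(z)=\omega^2\kappa^2(z-b)^{2\beta}(1+O(z-b)).
\]

In the soft case, Hurwitz's theorem gives a unique zero $b_n\to b$ of $q_n$ near $b$. It is simple, and it is real by symmetry. In the other cases put $b_n=b$. In a smaller disc $\mathbb D'$ centered at $b$ we then have
\begin{equation}\label{eq:Gn}
G_n(z)-Q'(z)=\omega k_n(z)(z-b_n)^\beta,\qquad z\in\mathbb D'\cap\bbC_+ .
\end{equation}
Here $k_n$ is holomorphic in $\mathbb D'$ and positive on $\mathbb D'\cap\bbR$. It converges uniformly to a function with value $\kappa$ at $b$. The sign in \eqref{eq:Gn} is fixed by $\Im G_n\le0$ in $\bbC_+$.

So in $\mathbb D'$ the measure $\lambda_n$ has density $\frac n\pi k_n(x)|x-b_n|^\beta$ to the left of $b_n$. To the right of $b_n$ it has the same density in the bulk case, and no mass in the edge cases.

\emph{Step 4: rescaling.} Let $\nu_n(E)=\lambda_n(b_n+\delta_nE)$. By Step 3, (B) holds, and the limit is the Riesz measure of $U$.

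Condition (A) holds with $\alpha=1/3$. Indeed, for a small fixed $\eta'>0$ and $\delta_n|x|\le\eta'$ it follows from the formula for the density. For $\delta_n|x|>\eta'$ it follows from \eqref{eq:holder}, because then $n\le C|x|^{3/2}$.

Finally, $b_n\in\supp\lambda_n$, so $v_n(b_n)=Q(b_n)$. Integrating \eqref{eq:Gn} gives
\[
(U_{\lambda_n}-\Re Q_n)(b_n+\delta_nz)=n(v_n-\Re Q)(b_n+\delta_nz)\to U(z)
\]
locally uniformly. Thus $p_n(z)=Q_n(b_n+\delta_nz)$ is a gauge. Since $P_ne^{-Q_n}=w^nT_n$, Theorem \ref{thm:abstract} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
Formula \eqref{eq:soft} follows from Theorem \ref{thm:local} and Proposition \ref{prop:comb}.

Suppose that $we^u<1$ on $\Sigma\cap(b,\infty)$. By (P2), all alternation points of $T_n$ are at most $b$. So for large $n$ the largest one lies in $I$. At this point $P_n=e^{U_{\lambda_n}}$, so it belongs to $\supp\lambda_n$. By Step 3 it is at most $b_n$. It lies to the right of all zeros of $P_n$, and Lemma \ref{lem:outer} gives the limit $\cA_0$.

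It remains to justify the remark that one can take $b_n=b$ under (H). In that case $u(b)=Q(b)$. Integrating the limit of \eqref{eq:Gn} shows that $p_n(z)=nQ(b+\delta_nz)$ is a gauge for \eqref{eq:rescale}. So Theorem \ref{thm:general} applies with this gauge.
\end{proof}

\section{Generic weights produce all limits}\label{sec:generic}

Like \cite[Theorem 1.4]{BE}, Theorem \ref{thm:generic} rests on Baire's theorem. Since each limit is determined by one of its zeros and a sign, it suffices to move a zero of $T_n$ to a prescribed place.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The choice of $\kappa$ only rescales the variable, so we take $\delta_n=n^{-1/\gamma}$. The polynomial $T_n^\theta$ is the Chebyshev polynomial for the weight $e^{-nu_\theta}$ on a fixed compact interval. By uniqueness and compactness it depends continuously on $\theta$. So do its zeros, which are real and simple.

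For $s\in\mathbb Q$, $\sigma\in\{\pm1\}$ and $j\ge1$, let $O(s,\sigma,j)$ be the set of $\theta$ with the following property: for some $n\ge j$, the polynomial $T_n^\theta$ has a zero $x$ with
\[
\Big|\frac{x-b(\theta)}{\delta_n}-s\Big|<\frac1j,\qquad\operatorname{sgn}(T_n^\theta)'(x)=\sigma .
\]
This set is open. We show that it is dense.

Any interval of parameters contains $\theta_1,\theta_2$ such that
\[
\mu_{\theta_1}((-\infty,b(\theta_1)])<c<\mu_{\theta_2}((-\infty,b(\theta_2)])
\]
for some $c$. Choose $k\in\{\lfloor cn\rfloor,\lfloor cn\rfloor+1\}$ with $(-1)^{n-k}=\sigma$. Let $y_n(\theta)$ be the $k$-th smallest zero of $T_n^\theta$. The derivative of $T_n^\theta$ has sign $\sigma$ there.

The measures $\mu_\theta$ have no atoms. By (P3), there is therefore $\epsilon>0$ such that for all large $n$
\[
y_n(\theta_1)\ge b(\theta_1)+\epsilon,\qquad y_n(\theta_2)\le b(\theta_2)-\epsilon .
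\]
So for large $n$ the equation $y_n(\theta)=b(\theta)+\delta_ns$ has a solution between $\theta_1$ and $\theta_2$. This proves density.

By Baire's theorem, the intersection of all the sets $O(s,\sigma,j)$ is a dense $G_\delta$ set. Fix $\theta$ in it, together with $s\in\mathbb Q$ and $\sigma$. Along a subsequence, the rescaled polynomials have zeros converging to $s$ at which the derivative has sign $\sigma$. By Proposition \ref{prop:main}, they converge to $\sigma F_s$ along this subsequence. The set of subsequential limits is closed, and $s\mapsto F_s$ is continuous. Hence this set contains $\pm F_s$ for every real $s$.
\end{proof}

\begin{remark}
Apply Theorem \ref{thm:generic} to $w\equiv1$ on two intervals, with the right endpoint of the left interval moving. Together with Theorem \ref{thm:general} and \cite[Theorems 1.1 and 1.4]{BE}, this shows that for $U=2\Re\sqrt z$ the family $\{\pm F_s\}$ consists exactly of the functions $\cos(\pi\Theta(z/\pi^2,\tau))$ of \cite{BE}. These functions are thus characterized by \eqref{eq:problem}. By Theorem \ref{thm:local}, they also describe hard edges for varying weights.
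\end{remark}

\end{document}
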